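# Domains of Attraction of Superprocesses with Coalescing and Independent Brownian Spatial Motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for a rescaled superprocess with dependent spatial motion to converge to a superprocess with coalescing spatial motion. The branching density must have a mean on each half-line, and a logarithmic capacity built from the individual noise must vanish at large scales. The same capacity determines when the limit is a super Brownian motion. The results cover the whole class of processes constructed by Dawson *et al.* (2001), and they contain the limit theorems of that paper and of Dawson *et al.* (2004).

*Mathematics Subject Classifications (2020):* Primary 60J68; Secondary 60F17, 60J55

*Key words:* superprocess, coalescing spatial motion, scaling limit, local time, logarithmic capacity.

## 1. Introduction

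Many critical population models look like super Brownian motion at large scales; see, e.g., Durrett and Perkins (1999) and Cox *et al.* (2000). This may fail when the population is carried by a random flow. A basic example is the superprocess with dependent spatial motion (SDSM) of Wang (1997, 1998) and Dawson *et al.* (2001). Its particles branch with a bounded Borel density $\sigma\ge0$ and move according to

$$dx_i(t)=c(x_i(t))\,dB_i(t)+\int_{\mathbb R}h(y-x_i(t))\,W(dt,dy),\tag{1.1}$$

where the Brownian motions $B_i$ and the time-space white noise $W$ are independent.

Two large-scale limits are known. Dawson *et al.* (2001) obtained super Brownian motion when $c$ is bounded away from zero and the coefficients converge at infinity. Dawson *et al.* (2004, Theorem 4.1) obtained the superprocess with coalescing spatial motion (SCSM) when $c\equiv0$ and $\sigma$ is continuous, bounded away from zero and convergent at infinity. The coalescing limit was studied further by Li *et al.* (2004) through a stochastic equation, by Zhou (2007) through duality, and by Dôku (2008) in the presence of immigration. For the motion alone with $c\equiv0$, see Fomichov (2017) and the work cited there. Warren (2015), following Gawędzki and Horvai (2004), showed that a constant $c$ of order $1/\theta$ produces sticky Brownian motions at the spatial scale $\theta$.

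In this paper we determine exactly which SDSMs are attracted to each of the two limits. Put

$$\bar c(x)=\Big(\int_{x-1}^{x+1}c(y)^2\,dy\Big)^{1/2}.$$

Given a compact interval $J$ of length $|J|>0$, call a Borel function $k$ *admissible for $J$* if

$$0\le k\le \bar c\,1_J\qquad\text{and}\qquad \int\log\frac{e|J|}{|x-y|}\,k(y)\,dy\le1\quad\text{for all }x\in\mathbb R.\tag{1.2}$$

Let $\operatorname{Cap}(J)\in[0,1]$ be the supremum of $\int k(y)dy$ over these functions. Consider the conditions

**(1.A)** $\displaystyle\lim_{\theta\to\infty}\operatorname{Cap}([-\theta,\theta])=0$;

**(1.B)** $\displaystyle\inf_I\liminf_{\theta\to\infty}\operatorname{Cap}(\theta I)>0$, where $I$ ranges over the compact intervals of positive length.

We prove that the SDSM is attracted to an SCSM if and only if (1.A) holds and $x^{-1}\int_0^x\sigma(y)dy$ has limits as $x\to\pm\infty$. Condition (1.B) plays the same role for super Brownian motion. For instance, (1.A) holds if $|xc(x)|\to0$, and (1.B) holds if $|xc(x)|\to\infty$. The total amount of individual noise does not decide the matter: (1.A) can hold even though $\int_{\theta I}|c|\to\infty$ for every $I$. Capacity enters here much as it does for perforated domains in Cioranescu and Murat (1982). We do not identify the limits that may occur when both conditions fail.

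Section 2 contains the main estimate, a two-sided bound for the mean separation of two particles in terms of $\operatorname{Cap}$. In Section 3 we deduce the limits of the rescaled particle systems. In Section 4 we pass to the superprocesses and give examples. The excursion representation used by Dawson *et al.* (2004) requires $c\equiv0$, so we work with the moment formula of Dawson *et al.* (2001).

## 2. Separation of two interacting particles

We keep the assumptions of Dawson *et al.* (2001). The function $c$ is bounded and Lipschitz. The function $h\not\equiv0$ is bounded, continuous and square-integrable, and

$$\rho(x)=\int_{\mathbb R}h(y-x)h(y)\,dy$$

is twice continuously differentiable, as it is when $h'\in L^2$. By Lemma 3.1 of that paper, (1.1) defines a diffusion with $d\langle x_i\rangle=a(x_i)dt$ and $d\langle x_i,x_j\rangle=\rho(x_i-x_j)dt$ for $i\ne j$, where $a=c^2+\rho(0)$. We write $\|\cdot\|$ for the supremum norm. Unless other data have been fixed, constants $C$ depend only on $h$ and $\|c\|$. For the facts on local times used below, see Revuz and Yor (1999, Chapter VI).

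Let $q=2(\rho(0)-\rho)$. Since $\rho/\rho(0)$ is the characteristic function of an absolutely continuous law with finite variance,

$$\lim_{|z|\to\infty}\rho(z)=0,\qquad C^{-1}(z^2\wedge1)\le q(z)\le C(z^2\wedge1),\qquad \kappa:=\inf_z\frac{\rho(0)+\rho(z)}2>0.\tag{2.1}$$

Set $x=x_1$, $z=x_1-x_2$ and $\zeta=|z|$. Let $L$ be the local time of $z$ at zero, so that $d\zeta=\operatorname{sgn}(z)dz+dL$. Let $l^y$ be the local time of $x$ at $y$. The densities of $\langle x\rangle$, $\langle x,\zeta\rangle$ and $\langle\zeta\rangle$ are

$$a=a(x),\qquad\beta=\operatorname{sgn}(z)\big(c(x)^2+q(z)/2\big),\qquad v=c(x_1)^2+c(x_2)^2+q(z).$$

In particular $|\beta|\le v\le C$. For twice continuously differentiable $F$,

$$dF(x,\zeta)=d(\text{local mart.})+GF\,dt+F_\zeta(x,0)\,dL,\qquad 2GF:=aF_{xx}+2\beta F_{x\zeta}+vF_{\zeta\zeta}.\tag{2.2}$$

For real $p$, the quantity $a+2\beta p+vp^2$ is the variance rate of $sx_1+(1-s)x_2$ for some real $s$. It is therefore at least $\rho(0)-s(1-s)q(z)\ge\kappa$. Its minimum in $p$ is attained in $[-1,1]$ because $|\beta|\le v$. Hence there is a constant $\gamma>0$ such that

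$$a+2\beta p+vp^2\ge v\big[\gamma^2+(|p|-1)_+^2\big],\qquad p\in\mathbb R.\tag{2.3}$$

Fix $x_0\in\mathbb R$ and $R\ge1$, and write $J_r=[x_0-r,x_0+r]$. Suppose that $x_1(0)\in J_{R/2}$, and let $x_2(0)$ be arbitrary. Define

$$\tau=\inf\{t:|x(t)-x_0|=R\},\qquad\Lambda=\mathbf E\,\zeta(\tau),\qquad\nu(A)=\mathbf E\int_0^\tau1_A(x)\,dL.$$

Then $\mathbf E\tau\le CR^2$, $\mathbf E\tau^2\le CR^4$ and $\nu(\mathbb R)=\Lambda-\zeta(0)$. If $Y$ is one of $x_1,x_2,z$, Tanaka's formula bounds its mean local time up to $\tau$, at any level, by $\mathbf E|Y(\tau)-Y(0)|$. This is at most $CR$ for $Y=x_i$ and at most $2\Lambda$ for $Y=z$. Thus, for Borel $f\ge0$,

$$\mathbf E\,l^y(\tau)\le CR,\qquad\mathbf E\int_0^\tau f(x_i)\,dt\le CR\int f(y)\,dy,\qquad\mathbf E\int_0^\tau1_{\{1\le\zeta\le2\}}dt\le C\Lambda.\tag{2.4}$$

The first two lemmas show that $\nu/R$ satisfies versions of the two constraints in (1.2).

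**Lemma 2.1.** *For every $y\in\mathbb R$ we have $\nu([y-\frac14,y+\frac14])\le CR\,\bar c(y)$.*

*Proof.* Take a smooth $f:\mathbb R\to[0,1]$ equal to one on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. For $0<\varepsilon\le\frac12$ let

$$F(x,\zeta)=\varepsilon f(x-y)(1-\zeta/\varepsilon)_+^3.$$

Then $F_\zeta(x,0)=-3f(x-y)$, and $GF$ vanishes unless $|x-y|\le\frac12$ and $\zeta\le\varepsilon$. On that set $|x_2-y|\le1$ and $q(z)\le C\varepsilon^2$, so

$$|GF|\le C(\varepsilon+v/\varepsilon)\le C\big(\varepsilon+[c(x_1)^2+c(x_2)^2]/\varepsilon\big).$$

By (2.2) and (2.4),

$$3\int f(x-y)\,\nu(dx)\le\varepsilon+CR\big(\varepsilon+\bar c(y)^2/\varepsilon\big).$$

Take $\varepsilon=\bar c(y)/(4+4\|c\|)$, or let $\varepsilon\to0$ if $\bar c(y)=0$. $\square$

**Lemma 2.2.** *For every $y\in\mathbb R$,*

$$\int\log^+\frac{4eR}{|x-y|}\,\nu(dx)\le CR.$$

*Proof.* Let $u_0=\pi/(2\gamma)$ and

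$$\phi(u)=\begin{cases}e^u\sin(\gamma u),&0\le u\le u_0,\\ \exp\{u-\gamma^2(u-u_0)^2/2\},&u\ge u_0.\end{cases}$$

This function is $C^2$ and bounded together with its derivative. Moreover, $\phi'(0)=\gamma$ and $\int_0^\infty\phi(u)u^{-1}du<\infty$. On $(0,\infty)$ the function $p=\phi'/\phi$ satisfies $p'=-\gamma^2-(p-1)_+^2$. So (2.3) gives

$$a\phi\pm2\beta\phi'+v\phi''=\phi\,[a\pm2\beta p+vp^2+vp']\ge0,$$

and the left side is also non-negative at $u=0$ by continuity.

For $r>0$, apply the Itô–Tanaka formula to $re^{-|x-y|/r}\phi(\zeta/r)$. The $dt$ term is non-negative by the last inequality. The two local time terms then give

$$\gamma\int e^{-|x-y|/r}\,\nu(dx)\le r\|\phi\|+\mathbf E\int_0^\tau\phi(\zeta/r)\,dl^y.$$

Integrate over $0<r<4eR$ with respect to $dr/r$. Since $\int_0^\infty\phi(\zeta/r)\,dr/r\le C$ for all $\zeta\ge0$, the right side becomes at most $CR$ by (2.4). On the left, use

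$$\int_0^{4eR}e^{-|x-y|/r}\,\frac{dr}r\ge e^{-1}\log^+\frac{4eR}{|x-y|}.\qquad\square$$

For the lower bound on $\Lambda$, we treat separately the time spent near the diagonal and the time spent away from it.

**Lemma 2.3.** *We have*

$$\mathbf E\int_0^\tau\bar c(x)1_{\{\zeta\le1\}}\,dt\le C(1+\Lambda).$$

*Proof.* We may assume $c\not\equiv0$. By (2.1), choose $0<\lambda\le\frac12$ with $4\|a\|\lambda^2z^2\le q(z)$ for $|z|\le1$. Define $g>0$ by

$$g(x)^2=\varepsilon\int e^{-\lambda|x-y|}c(y)^2\,dy,\qquad\varepsilon=\frac{\lambda}{8(1+\|c\|^2)}.$$

Then $g\le\frac12$ and $\bar c\le Cg$. Also $|(g^2)'|\le\lambda g^2$ and $(g^2)''=\lambda^2g^2-2\lambda\varepsilon c^2$, whence

$$|g'|\le\frac\lambda2g,\qquad\frac{\lambda^2}4g-\frac{c^2}g\le g''\le\frac{\lambda^2}2g.\tag{2.5}$$

Put $u=\zeta/g(x)$. For $F=g(x)\psi(u)$ we have $F_x=g'(\psi-u\psi')$, $F_\zeta=\psi'$ and

$$2GF=ag''(\psi-u\psi')+\frac{w\psi''}g,\qquad w:=v-2\beta ug'+a(ug')^2\ge0.\tag{2.6}$$

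Since $|ug'|\le\lambda\zeta/2$, the choice of $\lambda$ gives $v/2\le w\le2v$ when $\zeta\le1$. Fix a smooth non-increasing function $\chi$ equal to one on $[0,1]$ and to zero on $[2,\infty)$. We use (2.6) twice.

First take $\psi(u)=\sqrt{1+u}-1$. Then $\psi''=-\frac14(1+u)^{-3/2}$ and

$$0\le\psi-u\psi'=\frac14\int_0^us^{-1/2}\Big(\frac s{1+s}\Big)^{3/2}ds\le\frac{u^2}{2(1+u)^{3/2}}.$$

For $\zeta\le1$ it follows that

$$2GF\le\frac{a\lambda^2\zeta^2/4-v/8}{g(1+u)^{3/2}}\le-\frac{v}{16g(1+u)^{3/2}}.$$

For $\zeta\le2$ we have $0\le F\le\sqrt{g\zeta}\le1$ and $0\le F_\zeta\le\frac12$. Since $\psi-u\psi'\le\psi$ and $w\psi''\le0$, we also have $|F_x|\le1$ and $GF\le C$ there. Thus $G(\chi(\zeta)F)\le C$ for $1\le\zeta\le2$. Apply (2.2) to $\chi(\zeta)F$, and use (2.4) and $\mathbf EL(\tau)\le\Lambda$. This yields

$$\mathbf E\int_0^\tau\frac{v}{g(1+u)^{3/2}}1_{\{\zeta\le1\}}\,dt\le C(1+\Lambda).\tag{2.7}$$

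On $\{g\le\zeta\le1\}$ we have $v\ge C^{-1}g^2u^2$ and $u\ge1$, so the integrand is at least $C^{-1}g$.

It remains to treat $\{\zeta\le g\}$. Now take $\psi=\chi$. Then $F$ is bounded, $F_\zeta(x,0)=0$, and $F$ vanishes unless $\zeta\le2g\le1$. We have $1_{\{u\le1\}}\le\chi-u\chi'\le C1_{\{u\le2\}}$ and $c(x)^2\le v$. So (2.5) and (2.6) give

$$2GF\ge\frac{\rho(0)\lambda^2}4\,g\,1_{\{u\le1\}}-C\,\frac vg\,1_{\{u\le2\}}.$$

By (2.2) and (2.7), $\mathbf E\int_0^\tau g1_{\{\zeta\le g\}}dt\le C(1+\Lambda)$. The lemma follows since $\bar c\le Cg$. $\square$

**Lemma 2.4.** *If $k$ is admissible for $J_{R/2}$, then*

$$\mathbf E\int_0^\tau k(x)a(x)1_{\{\zeta>1\}}\,dt\le C\Lambda.$$

*Proof.* Let $T_0=0$, $S_n=\inf\{t\ge T_{n-1}:\zeta(t)\ge1\}$ and $T_n=\inf\{t\ge S_n:\zeta(t)=\frac12\}$. The intervals $[S_n,T_n]$ cover $\{t:\zeta(t)>1\}$, and $\zeta$ is a martingale on each of them. By optional stopping,

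$$\sum_n\mathbf E[\zeta(S_n);S_n<\tau]\le2\sum_n\mathbf E[\zeta(S_n)-\tfrac12;S_n<\tau]=2\sum_n\mathbf E[\zeta(\tau)-\tfrac12;S_n<\tau<T_n]\le2\Lambda.\tag{2.8}$$

On $\{S_n<\tau\}$, let $\mathbf P'$ be the conditional law given the past at $S_n$, and write $x'=x(S_n)$ and $\zeta'=\zeta(S_n)$. On $[S_n,T_n]$ we have $v\ge C^{-1}$. A time change to Brownian motion therefore gives $\mathbf P'\{T_n-S_n>t\}\le C\zeta'/\sqrt t$. By Doob's inequality,

$$\mathbf P'\Big\{\sup_{S_n\le t\le T_n}|x(t)-x'|\ge r\Big\}\le\mathbf P'\{T_n-S_n>r^2\}+\frac C{r^2}\mathbf E'[(T_n-S_n)\wedge r^2]\le\frac{C\zeta'}r.$$

Before $\tau$, the distance $|x-x'|$ is at most $2R$. For $y>x'$, Tanaka's formula now gives

$$\mathbf E'[l^y(T_n\wedge\tau)-l^y(S_n)]=2\mathbf E'(x(T_n\wedge\tau)-y)_+\le C\zeta'\log^+\frac{2R}{|x'-y|}.$$

The same bound holds for $y<x'$. If $y\in J_{R/2}$, the last logarithm is at most $\log(eR/|x'-y|)$. Integrating against $k(y)dy$ and using (1.2), we get

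$$\mathbf E'\int_{S_n}^{T_n\wedge\tau}k(x)a(x)\,dt\le C\zeta'.$$

Summing over $n$ and using (2.8) completes the proof. $\square$

**Theorem 2.1.** *There is a constant $C$, depending only on $h$ and $\|c\|$, such that for all $x_0\in\mathbb R$, $R\ge1$, $x_1(0)\in J_{R/2}$ and $x_2(0)\in\mathbb R$,*

$$C^{-1}R\operatorname{Cap}(J_{R/2})-1\le\mathbf E\,\zeta(\tau)\le\zeta(0)+CR\operatorname{Cap}(J_{2R}).$$

*Proof.* The function $k(y)=\nu([y-\frac14,y+\frac14])/(C_1R)$ is supported in $J_{2R}$, and $k(y)dy$ is a mixture of translates of $\nu/(2C_1R)$. By Lemmas 2.1 and 2.2, $k$ is admissible for $J_{2R}$ if $C_1$ is large enough. Hence $\nu(\mathbb R)\le2C_1R\operatorname{Cap}(J_{2R})$, which is the upper bound.

Now let $k$ be admissible for $J_{R/2}$. The exit distribution of the martingale $x$ and Tanaka's formula give $\mathbf E\,l^y(\tau)\ge R/4$ for $y\in J_{R/2}$. By Lemmas 2.3 and 2.4,

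$$\frac R4\int k(y)\,dy\le\mathbf E\int_0^\tau k(x)a(x)\,dt\le C(1+\Lambda).$$

Taking the supremum over $k$ gives the lower bound. $\square$

## 3. Limits of rescaled particle systems

For a bounded Borel function $f$, write $f_\theta(x)=f(\theta x)$. We say that $f$ *has means* if both limits

$$[f]_\pm=\lim_{x\to\pm\infty}\frac1x\int_0^xf(y)\,dy$$

exist. We then put $[f]=[f]_-1_{(-\infty,0)}+[f]_+1_{[0,\infty)}$. Let $\rightharpoonup$ denote weak* convergence in $L^\infty(\mathbb R)$ as $\theta\to\infty$. Testing against indicators of intervals shows that $f_\theta$ has a weak* limit if and only if $f$ has means, and that the limit is then $[f]$.

Let $\mathbf P_b^\theta$ be the law of $\{\theta^{-1}x_i(\theta^2t):t\ge0,\,1\le i\le m\}$ when this process starts from $b\in\mathbb R^m$. Its coefficients are $a_\theta$ and $\rho_\theta$. We keep the letters $x_i$ and $\zeta$ for the coordinates and for $|x_1-x_2|$. Tightness and limit points always refer to sequences $\theta\to\infty$.

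As in Dawson *et al.* (2004, Section 2), an *$m$-system of coalescing Brownian motions* ($m$-SCBM) with speed $\alpha$ is a continuous martingale with $\langle x_i,x_j\rangle(t)=\alpha(t-t\wedge\tau_{ij})$, where $\tau_{ij}$ is the first meeting time of $x_i$ and $x_j$. Its law is determined by its initial state.

The next two lemmas use standard arguments, namely one-dimensional averaging and passage to the limit in the brackets. For the latter, compare Fomichov (2017).

**Lemma 3.1.** *Let $k^\theta$ be uniformly bounded Borel functions with $k^\theta/a_\theta\rightharpoonup0$. Then for each $T>0$, uniformly for $b$ in bounded sets,*

$$\mathbf E_b^\theta\sup_{t\le T}\Big|\int_0^tk^\theta(x_i(s))\,ds\Big|\to0.$$

*Proof.* Let $F''=2k^\theta/a_\theta$ and $F(0)=F'(0)=0$. The functions $F'$ are uniformly Lipschitz and tend to zero pointwise. So $|F'(x)|\le\varepsilon_\theta(1+x^2)$ with $\varepsilon_\theta\to0$. By the Itô–Tanaka formula, the integral equals

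$$F(x_i(t))-F(b_i)-\int_0^tF'(x_i)\,dx_i.$$

The moments of $\sup_{t\le T}|x_i(t)|$ are bounded uniformly in $\theta$, so Doob's inequality gives the result. $\square$

**Lemma 3.2.** *Suppose that $1/a_\theta\rightharpoonup1/\alpha$ for a constant $\alpha$, and that $b^\theta\to b$. Then the laws $\mathbf P^\theta_{b^\theta}$ are tight. Under every limit point, the coordinate process is a martingale with*

$$\langle x_i,x_j\rangle(t)=\alpha\int_0^t1_{\{x_i(s)=x_j(s)\}}\,ds.\tag{3.1}$$

*Proof.* The brackets are uniformly Lipschitz in time. Hence the coordinates and their brackets are jointly tight, with bounded moments of all orders. In a joint limit $(x_i,A_{ij})$, the $x_i$ are thus martingales with brackets $A_{ij}$. Lemma 3.1 with $k^\theta=a_\theta-\alpha$ gives $A_{ii}(t)=\alpha t$.

Let $i\ne j$. Since $\rho_\theta\to0$ uniformly outside each neighbourhood of zero, $A_{ij}$ is constant on every time interval where $x_i\ne x_j$. By the occupation formula, $d\langle x_i-x_j\rangle=2\alpha\,dt-2\,dA_{ij}$ does not charge $\{t:x_i(t)=x_j(t)\}$. This proves (3.1). $\square$

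We next rescale Theorem 2.1. Let $b_1\in J_{r/2}$, and let $\tau_r$ be the first time that $|x_1-x_0|=r$. For $\theta r\ge1$,

$$C^{-1}r\operatorname{Cap}(\theta J_{r/2})-\theta^{-1}\le\mathbf E_b^\theta\zeta(\tau_r)\le|b_1-b_2|+Cr\operatorname{Cap}(\theta J_{2r}).\tag{3.2}$$

For integrable stopping times $S$ and $T$, comparison of both with $S\wedge T$ gives $\mathbf E\zeta(S)\le\mathbf E\zeta(T)+C(\mathbf E(S-T)_+)^{1/2}$. Since $\mathbf E_b^\theta\tau_r^2\le Cr^4$ and $\mathbf P_b^\theta\{\tau_r<t\}\le Ct/r^2$, we obtain

$$\mathbf E_b^\theta\zeta(\tau_r)-\frac{Cr^2}{\sqrt t}\le\mathbf E_b^\theta\zeta(t)\le\mathbf E_b^\theta\zeta(\tau_r)+\frac{Ct}r.\tag{3.3}$$

**Theorem 3.1.** *If (1.A) holds, then $a_\theta\to\rho(0)$ in $L^1_{\rm loc}$ and, whenever $b^\theta\to b$, the laws $\mathbf P^\theta_{b^\theta}$ converge to that of the $m$-SCBM with speed $\rho(0)$ and initial state $b$. Conversely, if $\mathbf E^\theta_{(0,0)}\zeta(t)\to0$ for every $t>0$, then (1.A) holds.*

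*Proof.* For a large constant $C$, the function $\bar c1_J/(C|J|)$ is admissible for $J$. So for $|J|\ge1$,

$$\int_Jc^2\le\int_J\bar c^{\,2}\le C\int_J\bar c\le C|J|\operatorname{Cap}(J).$$

Under (1.A) this gives $a_\theta\to\rho(0)$ in $L^1_{\rm loc}$, and Lemma 3.2 applies with $\alpha=\rho(0)$.

In the upper bounds of (3.2) and (3.3) take $x_0=0$, let $\theta\to\infty$, and then let $r\to\infty$. Under any limit point we get $\mathbf E\zeta(t)\le\zeta(0)$. The submartingale $\zeta$ is therefore a non-negative martingale, so it is absorbed at zero. The same holds for every pair of coordinates, and (3.1) identifies the limit as the $m$-SCBM.

For the converse, the lower bounds with $x_0=0$ and $r=2$ give $\limsup_\theta\operatorname{Cap}([-\theta,\theta])\le C/\sqrt t$ for every $t>0$. $\square$

**Theorem 3.2.** *If (1.B) holds and $1/a_\theta\rightharpoonup1/\alpha$ for a constant $\alpha$, then, whenever $b^\theta\to b$, the laws $\mathbf P^\theta_{b^\theta}$ converge to that of $m$ independent Brownian motions with speed $\alpha$ and initial state $b$. Conversely, if for some $\alpha>0$ we have $\mathbf E^\theta_{(x,x)}\zeta(t)\to2\sqrt{\alpha t/\pi}$ for all $x$ and $t$, then (1.B) holds.*

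*Proof.* Let $\varepsilon_0>0$ be the infimum in (1.B). Given $K,\delta>0$, cover $[-K,K]$ by finitely many intervals of length $r=\eta\sqrt\delta$. By (3.2) and (3.3), for all large $\theta$ and all $b$ with $|b_1|\le K$,

$$\mathbf E_b^\theta\zeta(\delta)\ge\Big(\frac{\varepsilon_0\eta}{2C}-C\eta^2\Big)\sqrt\delta=:2\varepsilon\sqrt\delta.$$

Fix $\eta$ so small that $\varepsilon>0$. This choice does not depend on $K$ or $\delta$. Since $\mathbf E^\theta_b\zeta(\delta)\ge|b_1-b_2|$ for every $b$, the Markov property gives

$$\mathbf E^\theta_{b^\theta}[\zeta(t+\delta)-\zeta(t)]\ge\varepsilon\sqrt\delta\;\mathbf P^\theta_{b^\theta}\{\zeta(t)<\varepsilon\sqrt\delta,\ |x_1(t)|<K\}.$$

The integral of the left side over $0\le t\le T$ is at most $C\delta\sqrt{T+\delta}$. The event on the right is open. By Fatou's lemma, every limit point $\mathbf P$ satisfies

$$\int_0^T\mathbf P\{\zeta(t)=0,\ |x_1(t)|<K\}\,dt\le C\varepsilon^{-1}\sqrt{\delta(T+\delta)}.$$

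Let $\delta\to0$ and then $K\to\infty$. It follows that each pair of coordinates spends zero time on the diagonal. The first assertion now follows from (3.1) and Lévy's theorem.

For the converse, the upper bounds in (3.2) and (3.3) with $b=(x_0,x_0)$ and $t=\eta^2r^2$ give

$$C\liminf_{\theta\to\infty}\operatorname{Cap}(\theta J_{2r})\ge2\eta\sqrt{\alpha/\pi}-C\eta^2.$$

For small $\eta$, the right side is positive and independent of $x_0$ and $r$. $\square$

## 4. Limit theorems for rescaled superprocesses

Let $M(\mathbb R)$ be the space of finite measures with the weak topology, and let $\sigma\ge0$ be a bounded Borel function. We use the following facts from Dawson *et al.* (2001, Theorems 2.1, 2.2 and 5.2 and formula (2.7)). The SDSM with parameters $(a,\rho,\sigma)$ is a continuous Markov process in $M(\mathbb R)$. For $\phi\in C_b^2(\mathbb R)$,

$$\langle\phi,X_t\rangle-\langle\phi,X_0\rangle-\frac12\int_0^t\langle a\phi'',X_s\rangle\,ds\tag{4.1}$$

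is a martingale whose quadratic variation has density

$$\langle\sigma\phi^2,X_t\rangle+\iint\rho(x-y)\phi'(x)\phi'(y)\,X_t(dx)X_t(dy).$$

If $X_0=\mu$ and $(P_t^m)$ is the semigroup of the $m$-particle system (1.1), then for bounded Borel $f$ on $\mathbb R^m$,

$$\mathbf E\langle f,X_t^m\rangle=\langle P_t^mf,\mu^m\rangle+\sum_{i<j}\int_0^t\mathbf E\langle\Phi_{ij}P^m_{t-s}f,X_s^{m-1}\rangle\,ds.\tag{4.2}$$

Here $\Phi_{ij}f(b)=\sigma(b_{m-1})f(\pi_{ij}b)$, and $\pi_{ij}:\mathbb R^{m-1}\to\mathbb R^m$ puts $b_{m-1}$ in places $i$ and $j$ and $b_1,\dots,b_{m-2}$ in the others. Induction in (4.2) gives

$$\mathbf E\langle1,X_t\rangle^m\le m!\,(\langle1,\mu\rangle+\|\sigma\|t)^m,\tag{4.3}$$

so the moments determine the law of $X_t$.

Let $\alpha>0$, and let $\sigma_*\ge0$ be bounded and Borel. An *SCSM with speed $\alpha$ and branching rate $\sigma_*$* is a continuous Markov process satisfying (4.2) with $\sigma_*$ and with the semigroups of the $m$-SCBM of speed $\alpha$. This is the recursive form of the definition in Dawson *et al.* (2004, (3.16)). Using independent Brownian motions instead gives *super Brownian motion* with the same parameters. For the rates needed below, existence is part of Lemma 4.2.

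Let $K_\theta\mu(B)=\mu(\theta B)$. For each $\theta\ge1$, let $X^{(\theta)}$ be an SDSM with parameters $(a,\rho,\sigma)$ and a deterministic initial state, and put

$$X_t^\theta=\theta^{-2}K_\theta X^{(\theta)}_{\theta^2t},\qquad\mu_\theta=X_0^\theta.$$

Then $X^\theta$ is an SDSM with parameters $(a_\theta,\rho_\theta,\sigma_\theta)$; see Dawson *et al.* (2001, Lemma 6.1). We say that the SDSM is *attracted to* a Markov process $X^*$ if, whenever $\mu_\theta\to\mu$ in $M(\mathbb R)$, the law of $X^\theta$ on $C([0,\infty),M(\mathbb R))$ converges to that of $X^*$ started from $\mu$.

**Lemma 4.1.** *If $\mu_\theta\to\mu$, then the processes $X^\theta$ are tight in $C([0,\infty),M(\mathbb R))$.*

*Proof.* Fix $T>0$ and $\phi\in C_b^2(\mathbb R)$. By (4.1), (4.3) and the Burkholder inequality,

$$\mathbf E|\langle\phi,X_t^\theta\rangle-\langle\phi,X_s^\theta\rangle|^4\le C|t-s|^2,\qquad s,t\le T,$$

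with $C$ independent of $\theta$. So the processes $\langle\phi,X^\theta\rangle$ are tight.

Next let $\phi_K(x)=1-\chi(|x|/K)$, with $\chi$ as in Lemma 2.3. By (4.1), for a suitable $C$ the process

$$\langle\phi_K,X_t^\theta\rangle+CK^{-2}\int_0^t\langle1,X_s^\theta\rangle\,ds$$

is a non-negative submartingale. Its mean at time $T$ is at most $\langle\phi_K,\mu_\theta\rangle+2CK^{-2}T\langle1,\mu_\theta\rangle$. Hence $\sup_{t\le T}\langle\phi_K,X_t^\theta\rangle\to0$ in probability as $K\to\infty$, uniformly along any sequence $\theta\to\infty$. These two properties imply tightness; see Perkins (2002, Theorem II.4.1). $\square$

**Lemma 4.2.** *Suppose that $1/a_\theta\rightharpoonup1/\alpha$ and $\sigma_\theta/a_\theta\rightharpoonup\sigma_*/\alpha$, where $\alpha$ is constant and $\sigma_*$ is constant on each half-line. Let the laws $\mathbf P_b^*$ be those of coalescing, respectively independent, Brownian motions with speed $\alpha$. Suppose that $\mathbf P^\theta_{b^\theta}\to\mathbf P_b^*$ for all $m$ whenever $b^\theta\to b$ in $\mathbb R^m$. Then the SCSM, respectively the super Brownian motion, with parameters $(\alpha,\sigma_*)$ exists, and the SDSM is attracted to it.*

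*Proof.* Say that $H^\theta\to H$ *continuously* if $H^\theta(y^\theta)\to H(y)$ whenever $y^\theta\to y$. If the $H^\theta$ are also uniformly bounded, their integrals against weakly convergent finite measures converge to the corresponding integral of $H$.

Let $\mu_\theta\to\mu$, and let $M_m^\theta(t,\cdot)$ be the $m$th moment measure of $X_t^\theta$. Formula (4.2) reads

$$M_m^\theta(t,\cdot)=\int_{[0,t]\times\mathbb R^m}\mathbf P_b^\theta\{\mathbf x(t-s)\in\cdot\}\,N_m^\theta(ds,db),\tag{4.4}$$

where $\mathbf x=(x_1,\dots,x_m)$. The measure $N_m^\theta$ is the sum of $\delta_0\times\mu_\theta^m$ and the images of $\sigma_\theta(b_{m-1})M^\theta_{m-1}(s,db)\,ds$ under the maps $\pi_{ij}$, $i<j$. Define $M_m^*$ and $N_m^*$ by the same recursion from $\mu$, $\sigma_*$ and $\mathbf P^*$.

We claim that $N_m^\theta\to N_m^*$ weakly on $[0,T]\times\mathbb R^m$ for every $T$. This is clear for $m=1$. Assume it for $m$. For a bounded Lipschitz function $f$ on $[0,T]\times\mathbb R^m$, put

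$$H^\theta(s,b)=\mathbf E_b^\theta\int_0^{T-s}f(s+u,\mathbf x(u))\,\sigma_\theta(x_m(u))\,du,$$

and define $H^*$ likewise. Freezing the factor $f$ on time intervals of length $\delta$ causes an error $O(\sqrt\delta)$, uniformly in $\theta$. Lemma 3.1 with $k^\theta=\sigma_\theta-\sigma_*$ therefore allows us to replace $\sigma_\theta$ by $\sigma_*$, with an error tending to zero locally uniformly in $(s,b)$. The resulting path functional is bounded and Lipschitz in $s$. It is $\mathbf P_b^*$-a.s. continuous because Brownian motion spends no time at zero. Hence $H^\theta\to H^*$ continuously, and $\int H^\theta dN_m^\theta\to\int H^*dN_m^*$. By (4.4), this means that

$$\sigma_\theta(b_m)M_m^\theta(t,db)\,dt\to\sigma_*(b_m)M_m^*(t,db)\,dt$$

weakly on $[0,T]\times\mathbb R^m$. The claim for $m+1$ follows.

Now (4.4) gives $M_m^\theta(t,\cdot)\to M_m^*(t,\cdot)$ for each $t$. By Lemma 4.1 and (4.3), the law $Q_t^\theta(\mu_\theta,\cdot)$ of $X_t^\theta$ converges to the unique law $Q_t^*(\mu,\cdot)$ with these moment measures. This holds for every family $\mu_\theta\to\mu$. Thus $Q_t^\theta F^\theta\to Q_t^*F$ continuously whenever $F^\theta\to F$ boundedly and continuously. Iterating with the Markov property, we see that the finite-dimensional distributions converge to those of a Markov process with kernels $Q_t^*$. By Lemma 4.1 this process has a continuous version, and the convergence holds on path space. $\square$

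We can now prove the main results.

**Theorem 4.1.** *The SDSM with parameters $(a,\rho,\sigma)$ is attracted to some SCSM if and only if (1.A) holds and $\sigma$ has means. The limit then has speed $\rho(0)$ and branching rate $[\sigma]$.*

*Proof.* Suppose that the conditions hold. By Theorem 3.1, $1/a_\theta\rightharpoonup1/\rho(0)$ and $\sigma_\theta/a_\theta\rightharpoonup[\sigma]/\rho(0)$, and the particle systems converge. Lemma 4.2 gives the attraction.

For the converse, suppose that the SDSM is attracted to a process with speed $\alpha$ and rate $\sigma_*$ that is either an SCSM or a super Brownian motion. We include the second case for use in Theorem 4.2. Take $\mu_\theta=s\delta_x$ with $s\in\{1,2\}$. By (4.3), the moments converge. The case $m=1$ of (4.2) shows that the law of $x_1(t)$ under $\mathbf P_x^\theta$ converges to $N(x,\alpha t)$. For $m=2$, the right side of (4.2) has the form

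$$s^2P_t^2f(x,x)+s\int_0^tP_u^1\Phi_{12}P_{t-u}^2f(x)\,du.$$

Both coefficients must therefore converge when $f$ is bounded and continuous. Use the first coefficient together with the boundedness of $\zeta(t)$ in $L^2$, and the second with $f=1$. For all $x$ and $t$ we get

$$\mathbf E^\theta_{(x,x)}\zeta(t)\to\mathbf E^*_{(x,x)}\zeta(t),\qquad\mathbf E_x^\theta\int_0^t\sigma_\theta(x_1)\,du\to\mathbf E_x^*\int_0^t\sigma_*(x_1)\,du.\tag{4.5}$$

Consider the mean local time $\Gamma^\theta(y)=\mathbf E_x^\theta|x_1(t)-y|-|x-y|$. It converges pointwise to

$$\Gamma(y)=\alpha\int_0^t(2\pi\alpha u)^{-1/2}e^{-(x-y)^2/(2\alpha u)}\,du>0.$$

Fourth moments give $\Gamma^\theta(y)\le C_t/(1+|x-y|^3)$, so the convergence also holds in $L^1$. Let $(A,B)$ be a weak* limit point of $(1/a_\theta,\sigma_\theta/a_\theta)$. We have the occupation formula

$$\mathbf E_x^\theta\int_0^tk(x_1)\,du=\int\frac{k(y)}{a_\theta(y)}\,\Gamma^\theta(y)\,dy.$$

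Taking $k$ continuous with compact support gives $\int kA\Gamma\,dy=\alpha^{-1}\int k\Gamma\,dy$. Thus $A=1/\alpha$ a.e. Taking $k=\sigma_\theta$ and using (4.5) gives $\int(B-\sigma_*/\alpha)\Gamma\,dy=0$ for all $x$ and $t$. Dividing by $t$ and letting $t\to0$ at Lebesgue points $x$, we find $B=\sigma_*/\alpha$ a.e. Consequently,

$$1/a_\theta\rightharpoonup1/\alpha,\qquad\sigma_\theta/a_\theta\rightharpoonup\sigma_*/\alpha.\tag{4.6}$$

If the limit is an SCSM, the first limit in (4.5) is zero. Theorem 3.1 then gives (1.A), and hence $a_\theta\to\rho(0)$ in $L^1_{\rm loc}$. By (4.6), $\alpha=\rho(0)$ and $\sigma_\theta\rightharpoonup\sigma_*$. Thus $\sigma$ has means and $\sigma_*=[\sigma]$ a.e. $\square$

**Theorem 4.2.** *The SDSM with parameters $(a,\rho,\sigma)$ is attracted to some super Brownian motion if and only if (1.B) holds, the functions $1/a$ and $\sigma/a$ have means, and $[1/a]_+=[1/a]_-$. The limit then has speed $\alpha=1/[1/a]_+$ and branching rate $\alpha[\sigma/a]$.*

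*Proof.* Sufficiency follows from Theorem 3.2 and Lemma 4.2. For necessity, (4.6) gives the conditions on the means. The first limit in (4.5) is now $2\sqrt{\alpha t/\pi}$, so Theorem 3.2 gives (1.B). $\square$

When $c\equiv0$ we have $\operatorname{Cap}\equiv0$. Theorem 4.1 therefore contains the limit theorem of Dawson *et al.* (2004), and it replaces their three hypotheses on $\sigma$ by a necessary and sufficient one. We finish by checking the capacity conditions in some concrete cases.

**Theorem 4.3.**

(i) *If $\int_{R\le|x|\le2R}\bar c(x)dx\to0$ as $R\to\infty$, then (1.A) holds. This includes the case $xc(x)\to0$ as $|x|\to\infty$.*

(ii) *If $|xc(x)|\to\infty$ as $|x|\to\infty$, then (1.B) holds.*

(iii) *If $|xc(x)|$ is bounded and bounded away from zero for large $|x|$, then neither condition holds.*

(iv) *Let $\varphi\ge0$ be a non-zero Lipschitz function with compact support, let $0<p<1$, and let*

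$$c(x)=\sum_{n\ge1}\varphi\big(|x|-e^{n^p}\big).$$

*Then (1.A) holds if $p>1/2$, and (1.B) holds if $p<1/2$.*

*Proof.* By (1.2), a function $k$ admissible for $J$ satisfies

$$\int_Ak(y)\,dy\le\frac1{\log(e|J|/|A|)}\tag{4.7}$$

for every interval $A\subset J$. Hence

$$\operatorname{Cap}([-\theta,\theta])\le\frac1{\log(e2^n)}+\int_{2^{-n}\theta\le|x|\le\theta}\bar c(x)\,dx.$$

Letting $\theta\to\infty$ and then $n\to\infty$ proves (i).

Given $I$, let $I'$ be a quarter of $I$ that is farthest from the origin. On $I'$ the values of $|x|$ are positive and lie within a factor two of one another. Take $J=\theta I$, and let $k$ be the uniform probability density on $\theta I'$. Its height is $4/(\theta|I|)$, and the integral in (1.2) is at most an absolute constant $C_0$. Under (ii), $k/C_0$ is admissible for large $\theta$, which proves (1.B). Under (iii) with $I=[-1,1]$, a fixed small multiple of $k$ is admissible for large $\theta$, so (1.A) fails. In that case also $\limsup_\theta\operatorname{Cap}(\theta[1,1+\delta])=O(\delta)$, because admissible functions are bounded by $\bar c$. So (1.B) fails too.

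In (iv), for large $|x|$ the function $\bar c$ consists of disjoint copies of one compactly supported bump or its reflection. The gap between consecutive centres near $x$ is asymptotic to $p|x|(\log|x|)^{1-1/p}$. For fixed $n$, the set $\{2^{-n}\theta\le|x|\le\theta\}$ thus meets $O((\log\theta)^{1/p-1})$ bumps. By (4.7), a function admissible for $[-\theta,\theta]$ has integral $O(1/\log\theta)$ on each bump. If $p>1/2$, the total tends to zero, and (1.A) follows as in (i).

If $p<1/2$, the number $N$ of bumps contained in $\theta I'$ satisfies $N/\log\theta\to\infty$. For large $\theta$ their centres are at least $\theta|I|/(12N)$ apart. Let $k$ be the probability density proportional to $\bar c$ on these bumps. The bump nearest to a given point $x$ contributes at most $O(N^{-1}\log\theta)$ to the integral in (1.2) for $J=\theta I$. The other bumps contribute at most

$$\frac2N\sum_{j=1}^N\log\frac{36eN}j\le12.$$

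Hence $k/13$ is admissible for large $\theta$, and (1.B) holds. $\square$

For $1/2<p<1$, the coefficient in (iv) does not tend to zero, and $\int_{\theta I}c(x)dx\to\infty$ for every interval $I$. Nevertheless, if $\sigma$ has means, the large-scale limit is the same SCSM as for $c\equiv0$.
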